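# Proof of a Quasiparticle Pole for Attractive and Repulsive Bose Polarons beyond the Fröhlich Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether an impurity remains a quasiparticle when strongly coupled to a Bose-Einstein condensate (BEC) is a basic question about the Bose polaron. Existing proofs, however, assume a coupling linear in the phonon field. Here, we prove that the spectral function has a quasiparticle pole in three-dimensional Bogoliubov theory with all one- and two-phonon couplings, exact recoil, and no limit on the number of phonons. Its residue has an explicit lower bound that is independent of the volume and of the impurity mass. In the expansion around a uniform BEC, the bound holds for every bounded short-range repulsion, and for attraction up to the point where the Hamiltonian loses stability. In the expansion around the deformed BEC, it holds at every scattering length, including unitarity. The effective mass is finite throughout. For contact interactions, the bound becomes an inequality between the residue and Tan's contact.

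---

A particle moving through a quantum medium carries a cloud of excitations with it, as Landau and Pekar recognized for electrons in crystals [1]. The dressed particle is a quasiparticle in the strict sense if its residue $Z$, the weight of the bare particle in the ground state, stays positive in the thermodynamic limit. This cannot be taken for granted. In a Fermi gas, for example, $Z$ drops to zero at the polaron-molecule transition [2].

The Bose polaron was observed by Jørgensen *et al.* [3] and Hu *et al.* [4]. Reference [3] identified a quasiparticle at weak coupling by comparison with perturbation theory [5], and described stronger coupling in a basis with at most two phonons. Later experiments found very broad lines near resonance [6] and low-lying states below the main line [7], and Ref. [6] lists the validity of the quasiparticle picture as an open question. Theory has addressed it with ladder, variational, renormalization group and Gross-Pitaevskii (GP) methods [8–15], none of which bounds $Z$ from below. The closest rigorous result is that of Hinrichs and Lampart [16], who proved that the polaron exists in the Bogoliubov-Fröhlich model. That model has been derived in certain scaling limits [17], but it omits the two-phonon terms needed at strong coupling [5,8].

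We keep these terms to all orders and prove that $Z$ is bounded away from zero. Within Bogoliubov theory for a finite-range potential, this extends the existence of the quasiparticle from weak coupling to arbitrary coupling. The advance is theoretical, and we report no new measurements.

We consider an impurity with mass $M$, position $\mathbf y$ and momentum $\mathbf p$ in a BEC of atoms with mass $m$, condensate density $n$ and scattering length $a_B>0$. With $\hbar=1$, we define $g_B=4\pi a_B/m$, $\mu=g_Bn=mc^2$, $\xi=(8\pi na_B)^{-1/2}$, $\epsilon=-\nabla^2/2m$, and the phonon energy $E_k=\sqrt{\epsilon_k(\epsilon_k+2\mu)}$. The Bose field is $\psi=\sqrt n+R+iI$, where the Hermitian fields $R$ and $I$ describe density and phase fluctuations with momenta $0<k\le\Lambda$. The Hamiltonian is

$$
H=\frac{\mathbf p^2}{2M}+(I,K_{\mathbf y}I)+(R,L_{\mathbf y}R)+2(j_{\mathbf y},R)-\text{const},\qquad K=\epsilon+U_1,\quad L=\epsilon+2\mu+U_2 . \tag{1}
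$$

Here $(f,g)=\int d^3x\,\bar fg$, and the subscript centers the real functions $U_1,U_2,j$ on the impurity.

Two choices describe an impurity-boson potential $V$. Expanding the boson repulsion around the uniform BEC gives the extended Fröhlich model [8–10],

$$
U_1=U_2=V,\qquad j=\sqrt n\,V . \tag{2}
$$

Expanding it around the positive solution $\phi$ of the GP equation $[\epsilon+V+g_B(\phi^2-n)]\phi=0$, with $\phi\to\sqrt n$ at infinity, gives

$$
U_1=V+g_B(\phi^2-n),\qquad U_2=V+3g_B(\phi^2-n),\qquad j=-L(\phi-\sqrt n). \tag{3}
$$

The second choice includes the repulsion within the dressing cloud, as in Refs. [12–15]. We use the bare mass $m$ in the GP equation because the recoil is kept exactly in Eq. (1).

Injection spectroscopy probes $A(\omega)=2\pi\langle\psi_0|\delta(\omega-H)|\psi_0\rangle$, where $\psi_0$ is an impurity at rest in the phonon vacuum. The ground state $\Psi$ contributes $2\pi Z\delta(\omega-E_0)$ with $Z=|\langle\psi_0|\Psi\rangle|^2$.

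Our main result requires only that the field be stable, in the sense that

$$
K\ge\delta\,\epsilon,\qquad L\ge\delta\,(\epsilon+2\mu) \tag{4}
$$

for some volume-independent $0<\delta\le1$. Then $\Psi$ is nondegenerate and has zero total momentum. Its residue and mean phonon number $N$ obey

$$
Z\ge\max\{1-N,\;e^{-2N}\}, \tag{5}
$$

$$
\sqrt N\le\Big(\frac{\sqrt2\,m^2\xi\,\sigma^2}{\pi^2}\Big)^{1/2}+\Big(\frac{(4-\pi)\,m\tau}{16\sqrt2\,\pi^2\xi}\Big)^{1/2}, \tag{6}
$$

where Eq. (6) holds up to terms that vanish in the thermodynamic limit. The quantities $\sigma$ and $\tau$ measure the source of phonons and the phase susceptibility at the impurity. Both are defined in the Supplementary Information and bounded there by explicit constants independent of the volume and of $M$. Consequently, every thermodynamic limit point of $A(\omega)$ has a delta peak at its lower edge.

The difficulty beyond the Fröhlich model is that the impurity couples to the phase, whose fluctuations diverge at long wavelength. The usual estimate of $N$ then grows logarithmically with the system size. We remove this divergence in three steps. First, $H$ is a real Schrödinger operator in the variables $(\mathbf y,R)$, so $\Psi$ is positive, as in linearly coupled models [18]. Second, positivity bounds the phase susceptibility at any coupling. Such a bound controls soft phonons, an idea we take from Hasler, Hinrichs and Siebert [19], who assumed it as a hypothesis in the spin-boson model. Third, the logarithmic Sobolev inequality [20] turns the bound on $N$ into a bound on $Z$. For linear coupling, related overlap bounds follow from path integrals [21].

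For the uniform expansion (2), condition (4) holds for every repulsive potential. In terms of the Born length $a_V=(m/2\pi)\int V$ and the depletion density $n_d$, Eq. (6) gives

$$
\sqrt N\le\big[4\sqrt2\,(n+n_d)\,\xi a_V^2\big]^{1/2}+\Big[\frac{(4-\pi)\,a_V}{8\sqrt2\,\pi\xi}\Big]^{1/2}\qquad(V\ge0). \tag{7}
$$

For attraction, condition (4) holds as long as $V$ is below the threshold for binding a boson to a *fixed* impurity. Above that threshold, $H$ is unbounded below for every $M$. Instabilities of this kind are known [9,10,22]. Our result shows that nothing destroys the pole before the instability sets in. We leave the threshold point itself undecided.

For a contact potential, the source is fixed by Tan's contact $C$ [23] through $\sigma^2=C/4m_r^2$, where $m_r$ is the reduced mass. This gives

$$
\ln Z\ge-2\left[\frac{m}{m_r}\Big(\frac{\sqrt2\,\xi C}{4\pi^2}\Big)^{1/2}+\Big(\frac{(4-\pi)\,m\tau}{16\sqrt2\,\pi^2\xi}\Big)^{1/2}\right]^2 . \tag{8}
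$$

The stable ranges of the scattering length $a$ are $1/a<-(2/\pi)(m/M)\Lambda$ and $1/a>2\Lambda/\pi$. At weak coupling $C\simeq16\pi^2na^2$, and for $M=m$ and $a_B\Lambda\ll1$, Eqs. (5) and (6) give $1-Z\le(2\sqrt2/\pi)\,a^2/a_B\xi$ to leading order. This is three times the perturbative value [3,5], so the bound has the correct dependence on the parameters.

The deformed expansion (3) has no instability. We prove condition (4) for *every* bounded potential of finite range, with constants that depend on $V$ only through bounds on its strength and range. The residue therefore stays above a positive constant as the potential is deepened through unitarity and through any finite number of resonances. In particular, there is no polaron-molecule transition at which $Z$ vanishes.

The polaron also remains mobile. Under condition (4), its effective mass satisfies

$$
M\le m^*\le M+4mN/\delta . \tag{9}
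$$

Moreover, truncating the basis at $r$ phonons, the method of Ref. [3], gives the ground-state energy of Eq. (1) with an error $O(r^{-2})$, uniformly in the volume.

These results have definite limits. Equation (1) omits cubic and quartic phonon interactions. The proof does not cover the two-channel Hamiltonian of Ref. [3], whose conversion term does not preserve positivity. It concerns the ground state, so it covers repulsive potentials but not the metastable upper branch of a Feshbach resonance. Finally, the bound can be extremely small at strong coupling, where the ground state may be a large cluster [22]. A pole of positive weight is thus compatible with the broad lines of Refs. [3,6].

In conclusion, we have proved that the Bose polaron is a quasiparticle with positive residue and finite mass in every stable Bogoliubov theory of the form (1), including the deformed-condensate theory at unitarity. Equation (8) relates two observables and could be tested by quantum Monte Carlo calculations. It remains to extend the proof to interacting phonons and to moving polarons.

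---

# Supplementary Information

## I. Model

### A. Density representation

We work in a periodic cube with side $\ell$ and volume $\mathcal V$. The projector $\Pi$ selects the modes $0<k\le\Lambda$, and all one-body operators are restricted to its range. The functions $U_1,U_2,j$ are bounded and integrable on $\mathbb R^3$, and are restricted to the cell centered on the impurity. At fixed $\Lambda$, multiples of a delta function are also allowed. We write $e_{\mathbf k}=e^{i\mathbf k\cdot\mathbf x}$ and $\sum'_{\mathbf k}=\mathcal V^{-1}\sum_{\mathbf k}$, and a hat denotes the Fourier transform.

Let $\Gamma=E/\epsilon$, where $E$ is the operator with symbol $E_k$. The Bogoliubov coefficients satisfy $u\pm v=\Gamma^{\pm1/2}$. The phonon operators and the bath Hamiltonian are

$$
\beta=\Gamma^{1/2}R+i\Gamma^{-1/2}I,\qquad \beta_{\mathbf k}=\mathcal V^{-1/2}(e_{\mathbf k},\beta),\qquad H_B=\sum_{\mathbf k}E_k\beta^\dagger_{\mathbf k}\beta_{\mathbf k}.
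$$

We fix the constant in Eq. (1) by $\langle\psi_0|H|\psi_0\rangle=0$, so that $E_0\le0$.

In a real orthonormal basis of modes, $R$ is a finite-dimensional real vector and $I=-\frac i2\partial$, where $\partial=\partial/\partial R$. The vacuum is $\Omega\propto e^{-(R,\Gamma R)}$, and

$$
H=-\frac{\nabla_{\mathbf y}^2}{2M}-\frac14(\partial,K_{\mathbf y}\partial)+(R,L_{\mathbf y}R)+2(j_{\mathbf y},R)-\text{const}. \tag{S1}
$$

Under condition (4), this is a real elliptic operator with smooth coefficients and a confining potential. Its spectrum is discrete, and its eigenfunctions are smooth and rapidly decreasing. The ground state $\Psi$ is nondegenerate and strictly positive. It is therefore invariant under joint translations of the impurity and the field.

Integration by parts gives, for any complex function $F$,

$$
\langle F\Psi|H-E_0|F\Psi\rangle=\int\Psi^2\Big[\frac{|\nabla_{\mathbf y}F|^2}{2M}+\frac14(\partial F,K_{\mathbf y}\partial F)\Big]. \tag{S2}
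$$

### B. Constants

We define

$$
b^2=\max_{i,\mathbf k}\|\Pi U_ie_{\mathbf k}\|^2,\qquad w=\max_{i,\mathbf k}\|\epsilon^{-1/2}\Pi U_ie_{\mathbf k}\|^2,
$$

$$
n_d=\sum\nolimits'v_k^2,\qquad J=\sum\nolimits'\frac{v_k^2}{E_k},\qquad G=\sum\nolimits'\frac1{\epsilon_k}.
$$

All are bounded as $\ell\to\infty$. For bounded integrable $U_i$, Parseval's identity gives $b\le\max_i\|U_i\|_2$. Splitting the sum for $w$ at any fixed $q_0$ gives

$$
w\le\max_i\Big[\|U_i\|_1^2\sum\nolimits'_{q\le q_0}\epsilon_q^{-1}+\|U_i\|_2^2/\epsilon_{q_0}\Big].
$$

In that case only $G\to m\Lambda/\pi^2$ grows with the cutoff.

The substitution $k=2mc\sinh t$ gives the two integrals that enter Eq. (6):

$$
\int\!\frac{d^3k}{(2\pi)^3}\frac{\epsilon_k}{E_k^3}=\frac{\sqrt2\,m^2\xi}{\pi^2},\qquad
\int\!\frac{d^3k}{(2\pi)^3}\frac{v_k^2}{E_k}=\frac{m^2c}{2\pi^2}\int_0^\infty\!\frac{e^{-2t}\,dt}{\cosh t}=\frac{(4-\pi)\,m}{4\sqrt2\,\pi^2\xi}. \tag{S3}
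$$

The infrared singularities, $1/k$ and $1/k^2$, are integrable. These integrals therefore bound the limits of the corresponding sums.

## II. Lower bound on the residue

### A. Overlap and phonon number

The zero-phonon component of a state with zero total momentum is proportional to $\psi_0$. Markov's inequality then gives $Z\ge1-N$.

Now let $f=\sqrt{\mathcal V}\,\Psi(\mathbf y,\cdot)/\Omega>0$ at any fixed $\mathbf y$, and let $d\gamma=\Omega^2dR$. By translation invariance, $\int f^2d\gamma=1$ and $\sqrt Z=\int f\,d\gamma$.

In the variables $X=2\Gamma^{1/2}R$, the measure $\gamma$ is a standard Gaussian and $N=\int|\nabla_Xf|^2d\gamma$. Gross's inequality [20] states that, in any dimension, a normalized $f$ satisfies

$$
\int f^2\ln f^2\,d\gamma\le2\int|\nabla_Xf|^2d\gamma .
$$

Jensen's inequality for the probability measure $f^2d\gamma$ yields

$$
\sqrt Z=\int\frac1f\,f^2d\gamma\ge\exp\Big(-\frac12\int f^2\ln f^2\,d\gamma\Big)\ge e^{-N}.
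$$

This proves Eq. (5).

### B. Phase susceptibility

Let $Q_{\mathbf k}=(e_{\mathbf k},U_{1,\mathbf y}I)$ and define

$$
\tau=\max_{\mathbf k}\,(\Pi U_1e_{\mathbf k},K^{-1}\Pi U_1e_{\mathbf k})\le w/\delta . \tag{S4}
$$

In coordinates, $Q_{\mathbf k}=-\frac i2\,\alpha\cdot\partial$ with $\alpha=\Pi U_{1,\mathbf y}e_{-\mathbf k}$. This vector does not depend on $R$, and $(\alpha,K_{\mathbf y}^{-1}\alpha)\le\tau$.

Since $\Psi$ is real and positive, any state can be written as $\Phi=F\Psi$, and

$$
\langle\Phi|Q_{\mathbf k}\Psi\rangle=-\frac i4\int\bar F\,\alpha\cdot\partial(\Psi^2)=\frac i4\int\Psi^2\,\alpha\cdot\partial\bar F .
$$

The Cauchy-Schwarz inequality and Eq. (S2) give

$$
|\langle\Phi|Q_{\mathbf k}\Psi\rangle|^2\le\frac\tau4\,\langle\Phi|H-E_0|\Phi\rangle .
$$

Choose $\Phi=(H-E_0+E_k)^{-1}Q_{\mathbf k}\Psi$ and set $s^2=\langle\Phi|H-E_0|\Phi\rangle$. Then $s^2+E_k\|\Phi\|^2\le s\sqrt\tau/2$. Since $s\sqrt\tau/2-s^2\le\tau/16$, we obtain

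$$
\big\|(H-E_0+E_k)^{-1}Q_{\mathbf k}\Psi\big\|^2\le\frac{\tau}{16E_k}. \tag{S5}
$$

This gains one power of $E_k$ over the operator-norm estimate.

### C. Number of phonons

Define the source and its size by

$$
S_{\mathbf k}=(e_{\mathbf k},\,U_{2,\mathbf y}R+j_{\mathbf y}+iU_{1,\mathbf y}I),\qquad \sigma=\max_{\mathbf k}\|S_{\mathbf k}\Psi\|.
$$

The operator $\beta_{\mathbf k}$ commutes with $\mathbf p$. Using $[R,I]=i/2$ for each real mode, together with $\Gamma^{1/2}-\Gamma^{-1/2}=2v$, we find

$$
[\beta_{\mathbf k},H]=E_k\beta_{\mathbf k}+\mathcal V^{-1/2}\big(\Gamma_k^{-1/2}S_{\mathbf k}+2iv_kQ_{\mathbf k}\big).
$$

Acting on $\Psi$ gives

$$
\beta_{\mathbf k}\Psi=-\mathcal V^{-1/2}(H-E_0+E_k)^{-1}\big(\Gamma_k^{-1/2}S_{\mathbf k}+2iv_kQ_{\mathbf k}\big)\Psi .
$$

For the first term we bound the resolvent by $1/E_k$. The same estimate for the second term would produce $\sum'v_k^2/E_k^2\sim\ln\ell$, so there we use Eq. (S5). The triangle inequality for $N=\sum_{\mathbf k}\|\beta_{\mathbf k}\Psi\|^2$ gives

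$$
\sqrt N\le\sigma\Big(\sum\nolimits'\frac{\epsilon_k}{E_k^3}\Big)^{1/2}+\frac12\sqrt{\tau J}. \tag{S6}
$$

Together with Eq. (S3), this proves Eq. (6).

### D. Uniform bound on the source

We first bound the energy stored in the bath. In a real basis and at fixed $\mathbf y$,

$$
H=\frac{\mathbf p^2}{2M}+\beta^\dagger\mathsf A\beta+\frac12(\beta^\dagger\mathsf B\beta^\dagger+\beta\mathsf B\beta)+2(j_{\mathbf y},R),
$$

where $\mathsf A+\mathsf B=\Gamma^{-1/2}L_{\mathbf y}\Gamma^{-1/2}$ and $\mathsf A-\mathsf B=\Gamma^{1/2}K_{\mathbf y}\Gamma^{1/2}$. Condition (4) says that $\mathsf A\pm\mathsf B\ge\delta E$.

The matrix $\mathsf A'=\mathsf A-\delta E/2$ therefore satisfies $\mathsf A'\ge\delta E/2$ and $\mathsf B\mathsf A'^{-1}\mathsf B\le\mathsf A'$. Expanding $\zeta^\dagger\mathsf A'\zeta\ge0$ with $\zeta=\beta+\mathsf A'^{-1}\mathsf B\beta^\dagger$ gives the known estimate [24]

$$
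\beta^\dagger\mathsf A'\beta+\tfrac12(\beta^\dagger\mathsf B\beta^\dagger+\beta\mathsf B\beta)\ge-\tfrac12\mathrm{Tr}(\mathsf B\mathsf A'^{-1}\mathsf B)\ge-\delta^{-1}\mathrm{Tr}(\mathsf BE^{-1}\mathsf B).
$$

We complete the square for the linear term using $\delta H_B/4$ and the identity $\Gamma E=\epsilon+2\mu$. The result is

$$
H\ge\frac{\mathbf p^2}{2M}+\frac\delta4H_B-\frac{\mathcal B}\delta,\qquad \mathcal B=\mathrm{Tr}(\mathsf BE^{-1}\mathsf B)+4\big\|(\epsilon+2\mu)^{-1/2}\Pi j\big\|^2 . \tag{S7}
$$

Since $E_0\le0$, it follows that $\langle H_B\rangle\le4\mathcal B/\delta^2$ and $E_0\ge-\mathcal B/\delta$.

To bound the trace, let $D=(U_2-U_1)/2$. Up to a phase, the plane-wave matrix elements are

$$
\mathcal V\,\mathsf B_{\mathbf{kq}}=\hat D(\mathbf k-\mathbf q)(\Gamma_k\Gamma_q)^{-1/2}-\hat U_1(\mathbf k-\mathbf q)(u_kv_q+v_ku_q).
$$

Using $\Gamma\ge1$, $E\ge\epsilon$ and $(u_kv_q+v_ku_q)^2\le2(v_k^2+v_q^2+2v_k^2v_q^2)$, we find

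$$
\mathrm{Tr}(\mathsf BE^{-1}\mathsf B)\le2b^2G+4\big(wn_d+b^2J+2\|U_1\|_1^2n_dJ\big). \tag{S8}
$$

The first term is absent when $D=0$. Thus $\mathcal B$ is bounded uniformly in $\ell$. For Eq. (2) with bounded $V$, it is also bounded uniformly in $\Lambda$.

Finally, expressing $R$ and $I$ through $\beta$ and $\beta^\dagger$ gives, for any $h$ in the range of $\Pi$,

$$
\|(h,R)\Psi\|\le\|(\epsilon+2\mu)^{-1/2}h\|\langle H_B\rangle^{1/2}+\tfrac12\|\Gamma^{-1/2}h\|,
$$

$$
\|(h,I)\Psi\|\le\|\epsilon^{-1/2}h\|\langle H_B\rangle^{1/2}+\tfrac12\|\Gamma^{1/2}h\| .
$$

These bounds apply at each $\mathbf y$, so we may take $h=\Pi U_{i,\mathbf y}e_{\mathbf k}$. With $\Gamma\le1+\mu/\epsilon$, we obtain

$$
\sigma\le\|j\|_1+\frac4\delta\sqrt{w\mathcal B}+\sqrt{b^2+\mu w}. \tag{S9}
$$

Equations (5), (S4) and (S6)–(S9) give $Z\ge Z_*>0$, with $Z_*$ independent of $M$ and of $\ell$ for large $\ell$.

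Any sequence of growing boxes has a subsequence along which both $E_0$ and the spectral measure converge. Every closed interval around $\lim E_0$ then has limiting weight at least $Z_*$, and there is no weight below $\lim E_0$. The limiting spectrum thus has a delta peak of weight at least $Z_*$ at its lower edge.

## III. Stability of the two expansions

### A. From free space to the box

Suppose that $U\in L^{3/2}(\mathbb R^3)$ and that $\epsilon+\lambda+U\ge\delta_0(\epsilon+\lambda)$ on $\mathbb R^3$, with $\lambda=0$ or $2\mu$ and $0<\delta_0\le1$. We show that the same inequality holds on the range of $\Pi$ with any $\delta<\delta_0$, once $\ell$ is large.

Take $\chi_1=\cos\theta$ and $\chi_2=\sin\theta$, where $\theta$ rises from $0$ to $\pi/2$ linearly in $\ln|\mathbf x|$ between $|\mathbf x|=\sqrt{\ell\xi}$ and $|\mathbf x|=\ell/2$. Then $\|\nabla\theta\|_3\to0$. The form $q[f]=(f,[(1-\delta_0)(\epsilon+\lambda)+U]f)$ obeys

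$$
q[f]=q[\chi_1f]+q[\chi_2f]-\frac{1-\delta_0}{2m}\int|\nabla\theta|^2|f|^2 .
$$

The first term is nonnegative by assumption. By Hölder's inequality, the other two are bounded below by $-o(1)\|f\|_6^2$. For periodic functions of zero mean, $\|f\|_6\le\text{const}\,\|\nabla f\|_2$ with a constant independent of $\ell$. Hence $q[f]\ge-o(1)(f,\epsilon f)$, which proves the claim.

### B. Uniform condensate

For $V\ge0$, condition (4) holds with $\delta=1$. For $V=\lambda V_0$ with $0<\lambda<\lambda_c$, where $\lambda_c$ is the binding threshold of $\epsilon+\lambda V_0$, it holds on $\mathbb R^3$ with $\delta_0=1-\lambda/\lambda_c$. Section III A transfers it to the box.

For $\lambda>\lambda_c$ and large $\ell$ and $\Lambda$, there is a real $h$ in the range of $\Pi$ with $(h,Kh)<0$. By continuity, $(h,K_{\mathbf y}h)<0$ for $\mathbf y$ in a small ball. Localize the impurity in this ball and displace $I$ by $th$. The energy tends to $-\infty$ like $-t^2$, whatever the value of $M$.

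To derive Eq. (7), let $V\ge0$ and $\bar V=\int V$. Up to a constant, $H=\mathbf p^2/2M+H_B+\int V_{\mathbf y}\psi^\dagger\psi$, and $S_{\mathbf k}=(e_{\mathbf k},V_{\mathbf y}\psi)$. The Cauchy-Schwarz inequality and the trial state $\psi_0$ give

$$
\sigma^2\le\bar V\Big\langle\int V_{\mathbf y}\psi^\dagger\psi\Big\rangle\le\bar V^2(n+n_d).
$$

Furthermore,

$$
\tau=\max_{\mathbf k}\sup_f\big[2\,\mathrm{Re}(f,Ve_{\mathbf k})-(f,Kf)\big]\le\bar V,
$$

because $K\ge V$. Inserting these bounds in Eq. (6) gives Eq. (7).

For the contact potential $V=g\,\delta^3(\mathbf x)$, the coupling is fixed by $1/g=m_r/2\pi a-m_r\Lambda/\pi^2$. The perturbation of $K$ has rank one. Condition (4) therefore holds with $\delta=\min\{1,1+gG\}$ whenever $1+gG>0$, and

$$
\tau=\frac{g^2G}{1+gG}.
$$

With $G\to m\Lambda/\pi^2$, the condition $1+gG>0$ gives the ranges of $a$ quoted in the main text.

In this case $\sigma^2=g^2\langle\psi^\dagger\psi(\mathbf y)\rangle$. Tan's relation [23] reads $C=-8\pi m_r\,dE_0/d(1/a)$, with the mean-field constant restored in $E_0$. The Hellmann-Feynman theorem then gives $C=4m_r^2\sigma^2$, and Eq. (8) follows.

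### C. Deformed condensate

Let $|V|\le V_{\max}$, with $V$ supported in a fixed ball. We minimize

$$
\mathcal E_V[\phi]=\int\Big[\frac{|\nabla\phi|^2}{2m}+V\phi^2+\frac{g_B}2(\phi^2-n)^2\Big]
$$

over $\phi\ge0$ with $\eta=\phi-\sqrt n\in H^1$. The functional is coercive and weakly lower semicontinuous, and it is strictly convex in $\phi^2$. It has a unique minimizer, which solves the GP equation.

The maximum principle gives $0<\phi^2\le n+V_{\max}/g_B$. Outside the ball, $[\epsilon+g_B\phi(\phi+\sqrt n)]\eta=0$, so $\eta$ decays exponentially. Hence $\phi_{\min}=\inf\phi>0$.

These bounds are uniform in $V$. For $V\le V'$ with minimizers $\phi$ and $\phi'$,

$$
\mathcal E_V[\max(\phi,\phi')]+\mathcal E_{V'}[\min(\phi,\phi')]\le\mathcal E_V[\phi]+\mathcal E_{V'}[\phi'],
$$

and uniqueness implies $\phi\ge\phi'$. Every $\phi$ thus lies between the profiles of the two square potentials $\pm V_{\max}$.

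Expanding $\mathcal E_V$ to second order in the complex field around $\phi$ gives $(I,KI)+(R-\eta,L(R-\eta))$, which is Eq. (3). The functions $U_1$, $U_2$ and $j=\sqrt n\,U_1-2g_B\phi^2\eta$ are uniformly bounded and decay exponentially.

Since $K\phi=0$, any test function $f=\phi h$ on $\mathbb R^3$ obeys

$$
(f,Kf)=\frac1{2m}\int\phi^2|\nabla h|^2\ge\frac{\phi_{\min}^2}{2m}\|\nabla h\|_2^2 .
$$

With the Sobolev inequality $\|h\|_6^2\le c_S\|\nabla h\|_2^2$, we find

$$
(f,\epsilon f)=(f,Kf)-(f,U_1f)\le\Big[1+2mc_S\|U_1\|_{3/2}\frac{\phi_{\max}^2}{\phi_{\min}^2}\Big](f,Kf).
$$

This is the first inequality in condition (4). The second follows from $L=K+2g_B\phi^2\ge K+2\mu\phi_{\min}^2/n$. Section III A transfers both to the box. No restriction on the scattering length or on the bound states of $V$ has been used.

## IV. Effective mass and basis truncation

### A. Effective mass

Let $\mathcal E(\mathbf P)$ be the lowest energy at total momentum $\mathbf P=P\mathbf e$, with eigenstate $\Psi_P$. We allow continuous $\mathbf P$ by twisting the boundary condition of the impurity. The mass is defined by $1/m^*=\partial_P^2\mathcal E$ at $P=0$. The trial state $e^{i\mathbf P\cdot\mathbf y}\Psi$ gives $\mathcal E(\mathbf P)\le E_0+P^2/2M$, so $m^*\ge M$.

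For the opposite bound, write $\Psi_P=\Omega fe^{i\vartheta}$ with $f\ge0$, and set $X=\partial f$ and $Y=f\,\partial\vartheta$. Both vectors are taken to vanish on the zero set of $f$. Since $|\Psi_P|$ is a periodic trial state,

$$
\mathcal E(\mathbf P)-E_0\ge T_y+T_R,\qquad T_y=\int\frac{|\Psi_P|^2|\nabla_{\mathbf y}\vartheta|^2}{2M},\qquad T_R=\frac14\int\Omega^2(Y,K_{\mathbf y}Y).
$$

The impurity momentum obeys $|\langle\mathbf p\rangle|\le\sqrt{2MT_y}$.

For the phonons, $\beta\Psi_P=\frac12\Omega e^{i\vartheta}\Gamma^{-1/2}(X+iY)$. Let $n_{\mathbf k}$ be their occupation numbers. The operator $\Gamma^{-1}\mathbf e\cdot\nabla$ is real and antisymmetric, so only the cross term contributes to their momentum:

$$
\sum_{\mathbf k}(\mathbf e\cdot\mathbf k)\,n_{\mathbf k}=\frac12\int\Omega^2\,(X,\Gamma^{-1}\mathbf e\cdot\nabla Y).
$$

We apply the Cauchy-Schwarz inequality with weight $\epsilon$ and use $K\ge\delta\epsilon$. The right-hand side is then at most $\sqrt{2m_cT_R}$ in modulus, where

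$$
m_c=\frac2\delta\sum_{\mathbf k}\frac{(\mathbf e\cdot\mathbf k)^2}{E_k}\,n_{\mathbf k}.
$$

Adding the two momenta gives $|P|\le\sqrt{2(M+m_c)(T_y+T_R)}$, and therefore

$$
\mathcal E(\mathbf P)-E_0\ge\frac{P^2}{2(M+m_c)}. \tag{S10}
$$

Since $k^2/E_k\le2m$, we have $m_c\le4mN/\delta$ in the limit $P\to0$. This proves Eq. (9).

We also have $m_c\le2\langle H_B\rangle/\delta c^2$, because $E_k\ge ck$. By Eq. (S7), this is uniformly bounded on bounded sets of $\mathbf P$. The quadratic minimum in Eq. (S10) therefore survives the thermodynamic limit.

### B. Convergence of the truncated basis

Let $E^{(r)}$ be the lowest energy among states with at most $r$ phonons. We use localization in the phonon number [25]. Write $\Psi=\sum_i\Psi_i$, where $\Psi_i$ has $i$ phonons, and take the trial state $\Phi=\sum_ih_i\Psi_i$ with $h_i=\max\{0,\,1-i/(r+1)\}$. Then $\|\Phi\|^2\ge Z$.

The Hamiltonian changes the phonon number by at most two, and $(H-E_0)\Psi=0$. Hence

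$$
\langle\Phi|H-E_0|\Phi\rangle=-\sum_{s=1,2}\sum_i(h_{i+s}-h_i)^2\,\mathrm{Re}\langle\Psi_{i+s}|H-E_0|\Psi_i\rangle .
$$

Since $H-E_0\ge0$, each matrix element is bounded by the mean of the two corresponding diagonal elements. This gives

$$
0\le E^{(r)}-E_0\le\frac{5\,\big(\langle\mathbf p^2/2M+\beta^\dagger\mathsf A\beta\rangle-E_0\big)}{Z\,(r+1)^2}.
$$

The Sobolev inequality gives $\mathsf A\le\text{const}\times E$, with a constant independent of $\ell$. For the contact potential, this constant is $1+|g|G$. The numerator is then uniformly bounded by Eq. (S7), and $Z\ge Z_*$. The error is $O(r^{-2})$ uniformly in the volume.
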